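\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Pone}{\mathbb P^1}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Torus-Fibred Threefolds as\\ Toroidal Compactifications with One Cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short construction of X.~Yang's compact complex threefolds
$Y_{r,c}$ and $Z_{r,c}$, which are fibred over $\Pone$ by complex two-tori
and have fundamental groups $\Z/2$ and $\Z/3$. Outside one fibre, each of
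them is the quotient of $\Hh\times\C^2$ by an explicit group acting freely.
A quadratic change of coordinates puts the single cusp of this quotient
in toric form, and one gluing completes the construction. The argument
covers every index and every admissible parameter, and it needs no
logarithmic collar maps, classical modular forms or elliptic surfaces.

The same description gives short proofs of Yang's results on the integral
homology, the algebraic reduction and the automorphisms of these
threefolds, and of their classification by $c$ modulo $(6/r)\Z$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background and main results}

Families of non-algebraic two-tori over $\Pone$ have recently produced
compact complex threefolds with very little homology. The first example
is the complex structure on $S^6$ of Alp\"oge and Claude \cite{Alpoge},
for which we follow the accounts in \cite{Engel,Yang}. Its multiple fibres
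have multiplicities $(3,4)$. Yang \cite{Yang} constructed two infinite
series with multiplicities $(4,6)$ and $(3,6)$. In both works a torus
family over a thrice-punctured sphere is completed by two logarithmic
transforms and a toroidal degeneration.

Engel \cite{Engel} gave a shorter, geometric treatment of the six-sphere.
It replaces the period functions by a $\C^*$-bundle over a rational
elliptic surface, and uses Mordell--Weil heights, good reduction at the
additive fibres and a determination of the integral monodromy.
Liu--Rollenske \cite[Section~1.1]{LR} note that the same method, with
multiplicities $(4,6)$, yields a rational homology sphere with fundamental
group $\Z/2$. Viaclovsky \cite{Via} reduces the homology calculation for
the six-sphere to a $4\times4$ matrix. In these treatments too, each
multiple fibre is glued in separately. Here we obtain both multiple fibres
from one global quotient, and use it to reprove
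\cite[Theorem~1.2, Corollary~1.3 and Theorem~1.4]{Yang}.

\subsection*{The compact threefolds}

We treat the two series together by putting
\[
 (s,m)=(2,4)\ \text{ or }\ (3,3),\qquad m_1=m,\qquad m_2=6.
\]
Thus $s=6-m$ and $m/s\in\{1,2\}$. The threefold $X_{r,c}$ below is
$Y_{r,c}$ for $s=2$ and $Z_{r,c}$ for $s=3$. The admissible parameters form
the lower half-plane $\mathcal U$ of \eqref{eq:U}, which is the largest one
allowed in \cite{Yang}.

\begin{theorem}[The two families]\label{thm:main}
For all $r\geq1$ and $c\in\mathcal U$ there is a compact connected complex
threefold $X_{r,c}$ with a holomorphic map $f:X_{r,c}\to\Pone$, whose
fibres are connected, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Outside three points $p_0,p_1,p_2$, the map $f$ is a proper
submersion and its fibres are complex two-tori.
\item For $j=1,2$ the fibre over $p_j$ is a smooth bielliptic surface with
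multiplicity $m_j$. The fibre $W$ over $p_0$ is a reduced toroidal divisor
with normal crossings. Its normalization consists of $r$ disjoint del Pezzo
surfaces of degree six.
\item $\pi_1(X_{r,c})\simeq\Z/s$ and $e(X_{r,c})=2r$.
\end{enumerate}
In particular, the homeomorphism type of $X_{r,c}$ determines $s$ and $r$.
\end{theorem}

\begin{theorem}[Integral homology]\label{thm:homology}
Put $T=\Z/r\oplus\Z/2$ if $s=2$, and $T=\Z/(3r)$ if $s=3$. The groups
$H_i(X_{r,c};\Z)$, for $i=0,\dots,6$, are
\[
 \Z,\qquad \Z/s,\qquad \Z^{r-1}\oplus T,\qquad T,\qquad
 \Z^{r-1}\oplus\Z/s,\qquad 0,\qquad \Z.
\]
In particular $X_{1,c}$ is a rational homology six-sphere.
\end{theorem}

\subsection*{Algebraic reduction and deformations}

\begin{theorem}[Algebraic reduction and moduli]\label{thm:moduli}
Fix $s$ and $r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $X_{r,c}$ has algebraic dimension one, with algebraic reduction
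$f$. It is not in Fujiki's class $\mathcal C$, and
$\Aut^0(X_{r,c})\simeq\C^*$.
\item $X_{r,c}\simeq X_{r,c'}$ if and only if $c-c'\in(6/r)\Z$.
\item The $X_{r,c}$ are the fibres of a proper holomorphic submersion over
$\mathcal U$. The Kodaira--Spencer classes of $X_{r,c}$ and of the pair
$(X_{r,c},f)$ are nowhere zero.
\end{enumerate}
Hence one oriented smooth manifold underlies all the $X_{r,c}$, and it has
uncountably many distinct complex structures.
\end{theorem}

\subsection*{The method and its sources}

The orbifold group $\Z/m*\Z/6$ of the base is a free product. The two
affine maps that describe the multiple fibres locally therefore define an
action on the whole torus family over $\Hh$, with no compatibility to
check. This gives $X_{r,c}\setminus W=(\Hh\times\C^2)/G$ for an explicit
group $G$. The parabolic generator now has a translation part, but that
part is removed by solving a difference equation
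$\sigma(z+1)-\sigma(z)=bz+h$ with $h$ periodic. These two observations
replace the logarithmic collar maps and the analysis of their effect on
fundamental groups.

There are three further simplifications.
\begin{itemize}
\item The periods come from a Riemann map between two triangles and a
parity count. Neither the eta multipliers of \cite{Yang} nor the elliptic
surface of \cite{Engel} is needed.
\item Deleting the double curves of $W$ does not change $H_2$. The homology
then follows from that of $G$, without a retraction onto $W$ or any
computation of $H^*(W)$.
\item The isomorphism $X_{r,c}\simeq X_{r,c-6/r}$ is induced by one affine
map normalizing $G$. This replaces the obstruction theory for patching
local isomorphisms in \cite[Section~6]{Yang}.
\end{itemize}

Much of the input is due to Yang, who builds on \cite{Alpoge}. This
includes the monodromy and period matrices, the translation vectors, the
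use of torsors to find $\mu$ and $\beta$, the nondegeneracy argument, and
the toric model with its logarithmic coordinate. The toric model goes back
to Mumford \cite{Mumford}. We also follow \cite{Yang} in the choice of
Mayer--Vietoris decomposition, in the ``only if'' part of
Theorem~\ref{thm:moduli}(ii), and in the Kodaira--Spencer argument.
Equivariant maps built from triangle maps are classical; see \cite{CW}.
No result of \cite{Alpoge,Engel,LR,Via,Yang} is assumed. The arithmetic
classification and the extensions in \cite[Sections~2 and~8]{Yang} are
separate results, which we neither use nor reprove.

\subsection*{Organization}

Section~\ref{sec:period} constructs the periods and
Section~\ref{sec:global} the threefolds. The proof of
Theorem~\ref{thm:main} ends in Section~\ref{sec:pi1}.
Sections~\ref{sec:homology} and~\ref{sec:moduli} prove the other two
theorems. Appendix~\ref{app:compare} checks that our threefolds are
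biholomorphic to those of \cite{Yang}.

\section{Period families for the \texorpdfstring{$(4,6)$ and $(3,6)$}{(4,6) and (3,6)} cases}
\label{sec:period}

\subsection{Monodromy and period matrices}

Let $V$ be the real vector space with basis $\gamma,u,w,\delta$. Define
linear maps $A_1,A_2$ fixing $\delta$ by
\[
\begin{aligned}
 A_1\gamma&=\gamma-sw-\delta,&\quad A_1u&=-w,&\quad A_1w&=u+(2-s)w-\delta,\\
 A_2\gamma&=\gamma,& A_2u&=u+w,& A_2w&=-u.
\end{aligned}
\]
Besides $\delta$, they fix $\gamma-u-w$ and $\gamma$, respectively. Their
other eigenvalues are the roots of $t^2+(s-2)t+1$ and of $t^2-t+1$. Hence
$A_j$ has determinant one and order $m_j$. In block form,
\begin{equation}\label{eq:B}
 A_1A_2=\begin{pmatrix}I&0\\-B&I\end{pmatrix},\qquad
 B=\begin{pmatrix}s&s-1\\1&1\end{pmatrix},\qquad \det B=1.
\end{equation}

For $p=(\tau,\mu,\beta)\in\Hh\times\C^2$ define $\Pi(p):V\to\C^2$ by
\[
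 \Pi(p)=[Z\mid I],\qquad Z=\begin{pmatrix}s\mu&\tau\\ \beta&\mu\end{pmatrix},
\]
and put
\begin{equation}\label{eq:action}
\begin{aligned}
 a_1p&=\Bigl(s-2-\frac1\tau,\ 1-\frac\mu\tau,\ \beta+1-\frac{s\mu^2}\tau\Bigr),\\
 a_2p&=\Bigl(-\frac1{\tau+1},\ \frac\mu{\tau+1},\ \beta-\frac{s\mu^2}{\tau+1}\Bigr).
\end{aligned}
\end{equation}
Comparison of columns gives
\begin{equation}\label{eq:equiv}
 \Pi(a_jp)A_j=R_j\Pi(p),\qquad
 R_1=\frac1\tau\begin{pmatrix}-1&0\\-\mu&\tau\end{pmatrix},\quad
 R_2=\frac1{\tau+1}\begin{pmatrix}1&0\\-\mu&\tau+1\end{pmatrix}.
\end{equation}
The kernel of $\Pi(p)$ in $V\otimes\C$ determines $p$, and
\eqref{eq:equiv} shows that $a_j$ moves this kernel by $A_j$. So
\eqref{eq:action} is an action of
\[
 \Gamma=\langle a_1,a_2\mid a_1^m=a_2^6=1\rangle.
\]
It satisfies $a_1a_2p=p+(s-1,1,1)$.

\subsection{The modular coordinate}

Let $\Delta\subset\Hh$ be the hyperbolic triangle with vertices
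$\infty,z_1,z_2$ and angles $0,\pi/m,\pi/6$, placed so that $\Re z_2=0$ and
$\Re z_1=1/2$. Write $\rho_L,\rho_B,\rho_R$ for the reflections in its
left, bottom and right sides. They generate a discrete Coxeter group with
fundamental domain $\Delta$. We identify its orientation-preserving
subgroup with $\Gamma$ by $a_1=\rho_R\rho_B$ and $a_2=\rho_B\rho_L$. Then
$a_j$ fixes $z_j$, and $a_1a_2z=z+1$.

Adding the cusp $p_0$ to $\Hh/\Gamma$ gives $\Pone$, with local coordinate
$q=e^{2\pi iz}$ at $p_0$. Let $p_j$ be the image of $z_j$. We call a
function of $z$ \emph{regular} if, for large $\Im z$, it is a function of
$q$ that is holomorphic at $q=0$.

\begin{lemma}[The triangle map]\label{lem:tau}
There is a holomorphic map $\tau:\Hh\to\Hh$, equivariant for the first
coordinate of \eqref{eq:action}, such that $\tau-(s-1)z$ is regular. Its
local degree is at most two on the orbits of $z_1,z_2$, and is one
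elsewhere.
\end{lemma}

\begin{proof}
The triangle $\Delta'$ with vertices $\infty,e^{\pi i/s},e^{2\pi i/3}$ has
angles $0,\pi/s,\pi/3$. The reflections in its left, bottom and right sides
send $\tau$ to $-1-\bar\tau$, $1/\bar\tau$ and $s-2-\bar\tau$. They satisfy
the Coxeter relations of $\Delta$, because $s\mid m$ and $3\mid6$. Hence the
Riemann map $\Delta\to\Delta'$ that matches the vertices extends by Schwarz
reflection to an equivariant holomorphic map on $\Hh$. Its local degrees
over $p_1,p_2$ are the ratios $m/s$ and $2$ of the angles, and it is locally
injective elsewhere. For large $\Im z$, the function $\tau-(s-1)z$ is
periodic with bounded real part. Its singularity at $q=0$ is therefore
removable.
\end{proof}

\subsection{The two affine coordinates}

Let $\mathcal L$ be the sheaf on $\Pone$ of holomorphic functions $\nu(z)$,
regular at the cusp, with
\[
 \nu\circ a_1=-\nu/\tau,\qquad \nu\circ a_2=\nu/(\tau+1).
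\]
The multiplier of $a_1a_2$ is $1$. Near $z_j$, averaging gives a frame in
which $a_j$ acts through a character. So $\mathcal L$ is a line bundle, and
a generator at $p_j$ vanishes at $z_j$ to some order $k_j$ with
$0\leq k_j<m_j$.

\begin{lemma}[Degree by parity]\label{lem:degree}
$\mathcal L\simeq\mathcal O_{\Pone}(-1)$.
\end{lemma}

\begin{proof}
For a local generator $\nu$, the form $\nu^{-2}d\tau$ is $\Gamma$-invariant.
Thus $d\tau$ defines a meromorphic section of
$\mathcal L^2\otimes K_{\Pone}$. It has order $-1$ at $p_0$ and order zero
outside $p_0,p_1,p_2$. Its order at $p_j$ is $(e_j-2k_j)/m_j-1$, where
$e_j\in\{1,2\}$ is the local degree of $\tau$. This integer lies strictly
between $-3$ and $0$. Hence $-5\leq2\deg\mathcal L-2\leq-3$, and
$\deg\mathcal L=-1$.
\end{proof}

\begin{proposition}[The period map]\label{prop:period}
The map $\tau$ lifts to an equivariant holomorphic map
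$(\tau,\mu,\beta):\Hh\to\Hh\times\C^2$ such that
\begin{equation}\label{eq:cuspZ}
 Z(z)=zB+C(q),\qquad C\ \text{regular}.
\end{equation}
One may add any constant $c$ to $\beta$. For $c$ in a lower half-plane
$\mathcal U$, the resulting map $\Pi_c(z):V\to\C^2$ is a real isomorphism
for every $z\in\Hh$.
\end{proposition}

\begin{proof}
Given $\tau$, the law \eqref{eq:action} for $\mu$ is affine. We impose in
addition that $\mu-z$ be regular. Solutions exist locally on $\Pone$: take
$\mu=z$ at the cusp, and average over the finite stabilizer at any other
point. They form a torsor under $\mathcal L$. Since $H^1(\mathcal L)=0$,
there is a global solution. Given $\tau$ and $\mu$, the same argument
produces $\beta$ with $\beta-z$ regular, the torsor now being under
$\mathcal O_{\Pone}$. This proves \eqref{eq:cuspZ}.

The real determinant of $\Pi(z)$ is $\det\Im Z$, up to a fixed sign. By
\eqref{eq:equiv}, the generator $a_j$ multiplies it by $|\det R_j|^2$, and
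it multiplies $\Im\tau$ by the same factor. Therefore
\[
 D=-\frac{\det\Im Z}{\Im\tau}=\Im\beta-s\frac{(\Im\mu)^2}{\Im\tau}
\]
is a continuous function on $\Hh/\Gamma$. It tends to $-\infty$ at the
cusp, by \eqref{eq:cuspZ} and $\det B=1$, so it has a maximum. Adding $c$ to
$\beta$ adds $\Im c$ to $D$. We may therefore take
\begin{equation}\label{eq:U}
 \mathcal U=\{c\in\C:\Im c<-\max D\}.\qedhere
\end{equation}
\end{proof}

\section{Global compactification}\label{sec:global}

Fix $r\geq1$ and $c\in\mathcal U$, and write $\Pi,Z,C$ for the matrices with
parameter $c$. We first construct the threefold over
$\Pone\setminus\{p_0\}$, including both multiple fibres, and then fill the
cusp.

\subsection{The open threefold}

Put
\[
 \Lambda_0=\Z\langle u,w,\delta\rangle,\qquad
 \Lambda=\Z r\gamma\oplus\Lambda_0,\qquad
 v_1=r(\gamma-u-w),\qquad v_2=-r\gamma.
\]
Both lattices are stable under $A_1$ and $A_2$. Moreover $A_jv_j=v_j$ and
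$\Lambda=\Z v_j\oplus\Lambda_0$. Let $G$ be the group of transformations of
$\Hh\times V$ generated by the translations in $\Lambda$ and by
\[
 g_j(z,v)=\bigl(a_jz,\ A_jv+v_j/m_j\bigr),\qquad j=1,2.
\]
Let $G_j=\langle\Lambda,g_j\rangle$. We identify $\Hh\times V$ with
$\Hh\times\C^2$ through $\zeta=\Pi(z)v$. By \eqref{eq:equiv},
$g_j(z,\zeta)=(a_jz,\ R_j\zeta+\Pi(a_jz)v_j/m_j)$, so $G$ acts
holomorphically.

\begin{proposition}[The affine quotient]\label{prop:open}
We have $G=G_1*_\Lambda G_2$ and $G_j=\Lambda_0\rtimes\langle g_j\rangle$,
where $g_j$ has infinite order. The group $G$ acts freely and properly
discontinuously, and
\[
 X^\circ=(\Hh\times\C^2)/G\longrightarrow\Hh/\Gamma
\]
is proper. Its fibre over $p_j$ is a smooth bielliptic surface with
multiplicity $m_j$. Elsewhere it is a submersion with two-torus fibres.
\end{proposition}

\begin{proof}
The relations
\[
 g_j\lambda g_j^{-1}=A_j\lambda\quad(\lambda\in\Lambda),\qquad g_j^{m_j}=v_j
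\]
show that $\Lambda$ is normal and that $a_j\mapsto g_j$ is inverse to the
natural map $G/\Lambda\to\Gamma$. So $G/\Lambda=\Z/m*\Z/6$, which gives the
amalgam. Proper discontinuity and properness follow, because $\Gamma$ is
Fuchsian and $\Lambda$ is a lattice in $V$.

The group $G_j$ is generated by $\Lambda_0$ and $g_j$. The former preserves
the $\gamma$-coordinate on $V$, and the latter shifts it by $\pm r/m_j$.
Hence $G_j=\Lambda_0\rtimes\Z$, which is torsion-free. A point stabilizer in
$G$ is finite and conjugate into some $G_j$, so it is trivial.

Near $p_j$, the manifold $X^\circ$ is thus a free $\Z/m_j$-quotient of the
smooth torus family over a disc about $z_j$. Its map to the base is
$t^{m_j}$ for a coordinate $t$ on that disc, which gives the multiplicity.
At $z_j$ the map $A_j$ is complex linear. The kernel and image of $A_j-I$
are rational complex lines, and define elliptic curves $E$ and $E'$. The
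reduced fibre $\C^2/G_j$ is a free quotient of $E\times E'$ by a finite
group which translates $E$ and acts on $E'$ with quotient $\Pone$. It is
therefore bielliptic. Over the remaining points $\Hh\to\Hh/\Gamma$ is a
covering, which gives the last assertion.
\end{proof}

\subsection{Toric coordinates at the cusp}

Put
\[
 g_0=g_1g_2,\qquad G_0=\langle\Lambda,g_0\rangle,\qquad
 P=\langle g_0,w,\delta\rangle,\qquad \overline\Lambda=r\Z\oplus\Z.
\]
For small $\epsilon$, only the powers of $a_1a_2$ identify points of
$\Hh_\epsilon=\{z:|q|<\epsilon\}$. The part of $X^\circ$ over
$0<|q|<\epsilon$ is then $N^*=(\Hh_\epsilon\times\C^2)/G_0$. Below,
exponentials and products of vectors are taken componentwise.

\begin{lemma}[The quadratic change of coordinates]\label{lem:shear}
There is a $\C^2$-valued polynomial $\sigma(z)$ with regular coefficients
such that
\[
 (z,\zeta)\longmapsto(x,q)=\bigl(e^{2\pi i(\zeta-\sigma(z))},\,e^{2\pi iz}\bigr)
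\]
is the quotient map of $\Hh_\epsilon\times\C^2$ by $P\simeq\Z^3$. The
subgroup $P$ is normal in $G_0$, and $G_0/P\simeq\overline\Lambda$ acts by
\begin{equation}\label{eq:deck}
 \lambda\cdot(x,q)=\bigl(q^{B\lambda}e^{2\pi iC(q)\lambda}x,\ q\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $g_0(z,v)=(z+1,A_1A_2v+v_0)$ for a constant $v_0\in V$. By
\eqref{eq:B} and \eqref{eq:cuspZ},
\[
 \Pi(z+1)A_1A_2=\Pi(z),\qquad \Pi(z+1)v_0=bz+h(q),
\]
with $b$ constant and $h$ regular. So $g_0(z,\zeta)=(z+1,\zeta+bz+h(q))$. Put
\[
 \sigma(z)=\tfrac12z(z-1)\,b+z\,h(q).
\]
Then $\sigma(z+1)-\sigma(z)=bz+h(q)$. In the coordinates
$(z,\zeta-\sigma(z))$, the elements $g_0,w,\delta$ are the three unit
translations. For $\lambda\in\overline\Lambda$, the element
$\lambda_1\gamma+\lambda_2u$ is translation by $zB\lambda+C(q)\lambda$.
These translations descend to the faithful action \eqref{eq:deck}, and
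together with $P$ they generate $G_0$.
\end{proof}

\subsection{The periodic toroidal model}

Triangulate $\R^2$ by the lines on which $y_1$, $y_2$ or $y_1+y_2$ is an
integer. The cones over this triangulation, placed at height one in $\R^3$,
form a unimodular fan. Let $\mathcal Y\supset(\C^*)^2\times\C^*$ be its
toric manifold. We use the following standard facts
\cite[Sections~1.4, 2.1 and~3.1]{Fulton}.

The space $\mathcal Y$ is Hausdorff. It has one chart $\C^3$ for each
triangle, and if the vertices are $n_0,n_1,n_2\in\Z^2$, then in this chart
\begin{equation}\label{eq:chart}
 x=t_0^{n_0}t_1^{n_1}t_2^{n_2},\qquad q=t_0t_1t_2.
\end{equation}
The torus orbits in the divisor $q=0$ correspond to the vertices, edges and
triangles. The component belonging to a vertex is the toric surface of the
hexagonal fan, that is, the del Pezzo surface of degree six.

Write $\mathcal Y_\epsilon=\{|q|<\epsilon\}$. If $n\in\Z^2$ and $\phi$ is a
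holomorphic map from the disc to $(\C^*)^2$, then
\begin{equation}\label{eq:extend}
 (x,q)\longmapsto(q^n\phi(q)x,\ q)
\end{equation}
extends to an automorphism of $\mathcal Y_\epsilon$. Indeed, the factor
$q^n$ translates the triangulation by $n$, and $\phi$ acts through the
torus. In particular \eqref{eq:deck} extends.

\begin{lemma}[The periodic quotient]\label{lem:proper}
For small $\epsilon$, the group $\overline\Lambda$ acts freely and properly
discontinuously on $\mathcal Y_\epsilon$, and
$N=\mathcal Y_\epsilon/\overline\Lambda$ is proper over the disc
$|q|<\epsilon$.
\end{lemma}

\begin{proof}
Take $\epsilon<1$, and put $y=\log|x|/\log|q|\in\R^2$ on
$\{0<|q|<\epsilon\}$. By \eqref{eq:chart}, the numbers $\log|t_i|/\log|q|$
are the barycentric coordinates of $y$ for the triangle $n_0n_1n_2$. On a
bounded part of the chart they are bounded below and have sum one, so $y$
is bounded there. Conversely, if $y$ lies in the triangle, then all
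$|t_i|\leq1$. Hence a subset of $\{0<|q|<\epsilon\}$ is relatively compact
in $\mathcal Y$ exactly when $y$ is bounded on it.

The element $\lambda$ sends $y$ to $y+M(q)\lambda$, where
$M(q)=\Im Z/\Im z$ tends to $B$ as $q\to0$. Choose $\epsilon$ so that $M$
and $M^{-1}$ are bounded. Let $U\subset\mathcal Y_\epsilon$ be open and
relatively compact. If $\lambda U\cap U$ is nonempty, it contains a point
with $q\neq0$, and this bounds $\lambda$. So the action is properly
discontinuous. It is free because $\overline\Lambda$ is torsion-free.

Let $0<\rho<\epsilon$. Every orbit in $\{0<|q|\leq\rho\}$ has a point with
$y\in M(q)[0,1]^2$, and these points have compact closure $K$. By proper
discontinuity $\overline\Lambda K$ is closed, so it is all of
$\{|q|\leq\rho\}$. This proves properness.
\end{proof}

\subsection{The compact threefolds}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i), (ii)}]
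Lemma~\ref{lem:shear} identifies $N^*$ with the part of $N$ over $q\neq0$.
Define
\[
 X=X_{r,c}=X^\circ\cup_{N^*}N,
\]
with its map $f$ to $\Pone$. The two pieces are the full preimages of two
open sets covering $\Pone$. Hence $X$ is Hausdorff, $f$ is proper, and $X$
is a compact complex threefold. Shrinking $\epsilon$ does not change it.

Proposition~\ref{prop:open} describes every fibre except $W=f^{-1}(p_0)$.
This fibre is connected, and by \eqref{eq:chart} it is reduced with normal
crossings. The group $\overline\Lambda$ translates the triangulation by
$B\overline\Lambda$, which has index $r$ in $\Z^2$. It therefore permutes
the components of $\{q=0\}\subset\mathcal Y$ freely, with $r$ orbits. This
gives the normalization of $W$. All fibres are connected, and so is $X$.
\end{proof}

\section{Topology of the compact threefolds}

\subsection{Fundamental group and Euler characteristic}\label{sec:pi1}

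\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
The charts $\{|t_0t_1t_2|<\epsilon\}$ of $\mathcal Y_\epsilon$ are
star-shaped, and all contain the dense connected subset $q\neq0$. So
$\mathcal Y_\epsilon$ is simply connected, and $\pi_1(N^*)\to\pi_1(N)$ is
the projection $G_0\to G_0/P$. By van Kampen's theorem, $\pi_1(X)$ is the
quotient of $G$ by the normal closure of $g_1g_2$, $w$ and $\delta$. That
closure contains $u=-A_2w$, hence all of $\Lambda_0$. Since
$v_1\equiv-v_2$ modulo $\Lambda_0$, Proposition~\ref{prop:open} gives
\[
 G/\Lambda_0=\langle g_1,g_2\mid g_1^m=g_2^{-6}\rangle.
\]
Setting $g_2=g_1^{-1}$ leaves a cyclic group of order $6-m=s$.

Tori and bielliptic surfaces have Euler number zero, so $e(X)=e(W)$. The
torus orbits divide $W$ into $r$ copies of $(\C^*)^2$, $3r$ copies of
$\C^*$ and $2r$ points. Hence $e(X)=2r$.
\end{proof}

\subsection{Integral homology}\label{sec:homology}

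The manifold $X^\circ$ is aspherical, so $H_*(X^\circ)=H_*(G)$. For
commuting elements $a,b$ of a group, write $a\wedge b$ for the class in
$H_2$ of the torus they define. This symbol is alternating, and is additive
in $b$ on the centralizer of $a$. The commutator subgroup of $G_j$ is
$(A_j-I)\Lambda_0$, so
\begin{equation}\label{eq:comm}
 [G_1,G_1]=\Z\langle u+w,\ su-\delta\rangle,\qquad
 [G_2,G_2]=\Z\langle u,w\rangle.
\end{equation}

\begin{lemma}[Reduction to group homology]\label{lem:gysin}
There is an exact sequence
\[
 0\longrightarrow H_2(G)/\langle g_0\wedge w,\ g_0\wedge\delta\rangle
 \longrightarrow H_2(X)\longrightarrow\Z^r
 \xrightarrow{\ \mathrm{sum}\ }\Z\longrightarrow0,
\]
in which the map to $\Z^r$ is intersection with the components of $W$.
\end{lemma}

\begin{proof}
The singular locus $\Sigma$ of $W$ is a compact curve. By duality,
$H_i(X,X\setminus\Sigma)\simeq H^{6-i}(\Sigma)=0$ for $i\leq3$. So deleting
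$\Sigma$ does not change $H_2$. The smooth divisor $W'=W\setminus\Sigma$
consists of $r$ copies of $(\C^*)^2$, and its Thom--Gysin sequence in
$X\setminus\Sigma$ reads
\[
 H_1(W')\longrightarrow H_2(G)\longrightarrow H_2(X)
 \longrightarrow H_0(W')\longrightarrow H_1(G).
\]
Identify $\Z^2$ with $\Z\langle w,\delta\rangle$. Along the component of
$W'$ given by a vertex $n$ we have coordinates $(q^{-n}x,q)$. Its meridian
is therefore $ng_0\in P$, and its two circles are $w$ and $\delta$. So the
first map has image generated by the tori $(ng_0)\wedge w$ and
$(ng_0)\wedge\delta$. Conjugation by $g_2$ gives
$u\wedge\delta=(u+w)\wedge\delta$, whence $w\wedge\delta=0$. These tori thus
have classes $g_0\wedge w$ and $g_0\wedge\delta$.

By \eqref{eq:comm}, every meridian has class $[g_0]$ in $H_1(G)$. This class
has infinite order, because the shift of the $\gamma$-coordinate is a
homomorphism $G\to\R$ with value $r/m-r/6\neq0$ on $g_0$. Hence the last
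map has the same kernel as the sum.
\end{proof}

\begin{lemma}[The torsion group]\label{lem:torsion}
$H_2(G)/\langle g_0\wedge w,\ g_0\wedge\delta\rangle\simeq T$.
\end{lemma}

\begin{proof}
For both $j$, the invariants of $A_j$ on $\Lambda_0$ are $\Z\delta$, and the
image of $\bigwedge^2A_j-I$ on $\bigwedge^2\Lambda_0$ is
$\Lambda_0\wedge\delta$. The Wang sequence of
$G_j=\Lambda_0\rtimes\langle g_j\rangle$ then shows that $H_2(G_j)$ is free
on
\[
 \theta_j=u\wedge w,\qquad \eta_j=g_j\wedge\delta,
\]
and that $\Lambda_0\wedge\delta$ maps to zero in it. The two groups in
\eqref{eq:comm} intersect in $\Z(u+w)$. So the Mayer--Vietoris sequence of
the amalgam \cite[Section~II.7]{Brown} gives an exact sequence
\[
 \textstyle\bigwedge^2\Lambda\longrightarrow H_2(G_1)\oplus H_2(G_2)
 \longrightarrow H_2(G)\xrightarrow{\ \partial\ }\Z(u+w)\longrightarrow0.
\]
The torus $g_0\wedge w$ is a union of two annuli. One conjugates $w$ to
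$-u$ by $g_2$, and the other conjugates $-u$ back to $w$ by $g_1$. Hence
$\partial(g_0\wedge w)=\pm(u+w)$, and $H_2(G)/\langle g_0\wedge w\rangle$ is
the cokernel of the first arrow.

The group $\bigwedge^2\Lambda$ is generated by $\Lambda_0\wedge\delta$ and
four further classes, whose images are
\[
\begin{array}{c|cccc}
 &u\wedge w&v_1\wedge(u+w)&v_1\wedge\delta&v_1\wedge u\\ \hline
 H_2(G_1)&\theta_1&0&m\eta_1&(m/s)\eta_1\\
 H_2(G_2)&\theta_2&0&-6\eta_2&r\theta_2.
\end{array}
\]
Indeed, $v_j=g_j^{m_j}$ is central in $G_j$, so $v_j\wedge(\cdot)$ vanishes
on $[G_j,G_j]$, and $v_j\wedge\delta=m_j\eta_j$. In the free group
$H_2(G_1)$, \eqref{eq:comm} gives $s(v_1\wedge u)=v_1\wedge\delta$, and the
first row follows. For the second row, substitute $v_1=-v_2-r(u+w)$.

Finally $g_0\wedge\delta=\eta_1+\eta_2$, since $\delta$ is central in $G$.
The quotient in the statement is thus the abelian group with generators
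$\theta=\theta_1=\theta_2$ and $\eta=\eta_1=-\eta_2$, and relations
\[
 s\eta=0,\qquad r\theta=(m/s)\eta.
\]
It is $\Z/r\oplus\Z/2$ for $(s,m)=(2,4)$, and $\Z/(3r)$ for $(s,m)=(3,3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
We have $H_1=\Z/s$, and the two lemmas give $H_2\simeq\Z^{r-1}\oplus T$.
Poincar\'e duality and universal coefficients give $H_5\simeq H^1=0$ and
$H_4\simeq H^2\simeq\Z^{r-1}\oplus\Z/s$. Then $e(X)=2r$ implies $b_3=0$, so
$H_3\simeq H^3\simeq\operatorname{Ext}(H_2,\Z)\simeq T$.
\end{proof}

\section{Algebraic reduction and deformations}\label{sec:moduli}

\subsection{Meromorphic functions and vector fields}

Let $\mathcal V$ be the sheaf on $\Pone$ of holomorphic $\C^2$-valued
functions $\nu(z)$, regular at the cusp, with $\nu\circ a_j=R_j\nu$. The
$R_j$ are triangular, so there is an exact sequence
$0\to\mathcal O\to\mathcal V\to\mathcal L\to0$. By Lemma~\ref{lem:degree},
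\begin{equation}\label{eq:V}
 H^0(\mathcal V)=\C\cdot(0,1),\qquad H^1(\mathcal V)=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}\textup{(i)}]
On a compact K\"ahler manifold, a nonzero effective divisor has nonzero real
class. Lemma~\ref{lem:gysin} shows that $[W]=0$ in $H^2(X;\R)$. Pulling $W$
back, we see that no modification of $X$ is K\"ahler. So
$X\notin\mathcal C$.

By Lemmas~\ref{lem:gysin} and~\ref{lem:torsion}, $H_2(X^\circ)$ has finite
image in $H_2(X)$. Every class in $H^2(X;\R)$ therefore vanishes on the
smooth fibres. These are K\"ahler, so no divisor dominates $\Pone$. The
poles of a meromorphic function on $X$ are then bounded by the pullback of a
divisor on $\Pone$. Since $f_*\mathcal O_X=\mathcal O_{\Pone}$, the function
comes from $\Pone$. Thus $f$ is the algebraic reduction.

It follows that a biholomorphism $X_{r,c}\to X_{r,c'}$ covers an
automorphism of $\Pone$. This automorphism is the identity, since the three
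singular fibres have distinct multiplicities $1,m,6$.

In particular, a holomorphic vector field on $X$ is vertical. It is constant
on each smooth fibre, so it lifts to
$\nu_1(z)\partial_{\zeta_1}+\nu_2(z)\partial_{\zeta_2}$ with
$\nu\circ a_j=R_j\nu$. The fields
$\partial_{\zeta_k}=2\pi i\,x_k\partial_{x_k}$ extend to $\mathcal Y$ and
are independent along $(\C^*)^2\times\{0\}$. So such a field extends over
$W$ exactly when $\nu$ is regular. By \eqref{eq:V},
$H^0(X,T_X)=\C\,\partial_{\zeta_2}$. At time $t$, the flow of
$\partial_{\zeta_2}$ multiplies $x_2$ by $e^{2\pi it}$ on
$(\C^*)^2\times\{0\}\subset W$, and at integer times it is the identity of
$X$. Hence $\Aut^0(X)\simeq\C/\Z\simeq\C^*$.
\end{proof}

\subsection{The exact period}

For $n\in\Z$, let $L_n$ be the automorphism of $\Lambda$ which is the
identity on $\Lambda_0$ and sends $r\gamma$ to $r\gamma+n\delta$. It
commutes with $A_1$ and $A_2$, and
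\begin{equation}\label{eq:shift}
 \Pi_{c'}L_n=\Pi_c\quad\Longleftrightarrow\quad n=r(c-c').
\end{equation}
Note that the action of $G$ on $\Hh\times V$ does not depend on $c$.

\begin{proof}[Proof of Theorem~\ref{thm:moduli}\textup{(ii)}]
Suppose that $n=r(c-c')\in6\Z$, and put
\[
 \Phi(z,v)=\bigl(z,\ L_nv-(n/m)\gamma\bigr).
\]
From $(I-A_1)\gamma=sw+\delta$ and $A_2\gamma=\gamma$ we obtain
\[
 \Phi g_j\Phi^{-1}=\lambda_jg_j,\qquad
 \lambda_1=-(ns/m)\,w,\qquad \lambda_2=-(n/6)\,\delta.
\]
Both $\lambda_j$ are integral, so $\Phi$ normalizes $G$. By
\eqref{eq:shift}, in the complex coordinates for $c$ and $c'$ it is
$\zeta\mapsto\zeta-(n/m)\Pi_{c'}(z)\gamma$. It therefore induces a
biholomorphism of the open threefolds.

In the coordinates $\zeta-\sigma(z)$ at the two cusps, $\Phi$ is translation
by a polynomial $\vartheta(z)$ with regular coefficients. We have
$\Phi g_0\Phi^{-1}=kg_0$, where
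$k=\lambda_1+\lambda_2\in\Z\langle w,\delta\rangle=\Z^2$. Thus
$\vartheta(z)-zk$ is periodic. It grows at most like a power of $\log|q|$,
so it is regular. Hence $\Phi$ has the form \eqref{eq:extend} near the cusp,
and it extends to a biholomorphism $X_{r,c}\to X_{r,c'}$.

Conversely, a biholomorphism $X_{r,c}\to X_{r,c'}$ covers the identity of
$\Pone$. Lift its restriction to the open parts to an automorphism $\Phi$ of
$\Hh\times\C^2$. The first component of $\Phi$ lies in $\Gamma z$ at every
point. As $\Gamma$ is countable, it equals $az$ for a single $a\in\Gamma$,
and we may change the lift so that $a=1$. Conjugation by $\Phi$ then
preserves $\Lambda$ and is trivial on $G/\Lambda$. Its restriction $L$ to
$\Lambda$ thus commutes with both $A_j$. Isomorphisms of tori are affine, so
$\Pi_{c'}(z)L=R(z)\Pi_c(z)$ for some $R(z)\in GL_2(\C)$.

The map $L$ preserves $\im(A_2-I)\cap\ker(A_1A_2-I)=\R w$, so
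$Lw=\varepsilon w$ with $\varepsilon=\pm1$. Since $w,A_1w,A_2w$ generate
$\Lambda_0$, we get $L=\varepsilon$ on $\Lambda_0$. The vector
$(L-\varepsilon)(r\gamma)$ is then fixed by both $A_j$, so it equals
$n\delta$ for some $n\in\Z$. Write $\Phi g_2\Phi^{-1}=\lambda g_2$ with
$\lambda\in\Lambda$. Taking sixth powers gives
\[
 Lv_2-v_2=(I+A_2+\dots+A_2^5)\lambda
 =\operatorname{diag}(6,0,0,6)\,\lambda\in6\Lambda.
\]
Hence $\varepsilon=1$ and $6\mid n$, and $L=L_n$. The last two columns of
the period matrices give $R=I$, and \eqref{eq:shift} gives $c-c'=n/r$.
\end{proof}

\subsection{Variation of the parameter}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}\textup{(iii)}]
The formulas of Section~\ref{sec:global} are holomorphic in $c$, and the
bounds in Lemma~\ref{lem:proper} are uniform for bounded $c$. Carrying $c$
as an extra coordinate gives a proper holomorphic submersion
$\mathcal X\to\mathcal U$, with a map $F:\mathcal X\to\Pone$ extending each
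$f$. By Ehresmann's theorem the oriented diffeomorphism type is constant.

Suppose that the Kodaira--Spencer class of $X=X_{r,c}$ vanishes. Then
$\partial/\partial c$ lifts to a holomorphic section $\xi$ of
$T_{\mathcal X}|_X$. The section $dF(\xi)$ of $f^*T_{\Pone}$ comes from a
vector field on $\Pone$. The local forms $t^{m_j}$ and $t_0t_1t_2$ show that
$F$ has a critical point on each special fibre of $X$. So this vector field
has three zeros, and vanishes. Hence $\xi$ is tangent to the family of tori
over a fixed point of the base, and the Kodaira--Spencer class of that
family is zero. But the entries of $Z$ are coordinates on the Kuranishi
space of a torus with periods $[Z\mid I]$ \cite[Chapter~5]{Kodaira}, and
$\partial Z/\partial c\neq0$. This is a contradiction. The class of the pair
$(X,f)$ maps to that of $X$, so it is also nonzero.
\end{proof}

\appendix
\section{Comparison with the construction by logarithmic transforms}
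\label{app:compare}

This appendix is not needed for the three theorems.

\begin{proposition}[Identification of the threefolds]
With the same normalization of $\beta$, the threefold $X_{r,c}$ is
biholomorphic to the threefold $Y_{r,c}$ of \cite{Yang} if $s=2$, and to
$Z_{r,c}$ if $s=3$.
\end{proposition}

\begin{proof}
The periods in \cite[Section~3]{Yang} satisfy \eqref{eq:action} and
\eqref{eq:cuspZ}. These conditions determine $\tau$: for two solutions, the
function $|\tau-\tau'|^2/(\Im\tau\,\Im\tau')$ is invariant and subharmonic
and tends to zero at the cusp, so it vanishes. They then determine $\mu$,
since $H^0(\mathcal L)=0$, and $\beta$ up to a constant.

Let $\widetilde U$ be the universal cover of
$U=\Pone\setminus\{p_0,p_1,p_2\}$, with its map $z$ to $\Hh$. Its deck group
is free on clockwise meridians $b_1,b_2$ which lift $a_1,a_2$ and whose
product is a meridian of $p_0$. Yang starts from the quotient $J$ of
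$\widetilde U\times\C^2$ by $\Lambda$ and the linear maps $(b_j,R_j)$. The
local model at $p_j$ is our quotient by $G_j$. It is attached by
$\zeta\mapsto\zeta-\ell_j\Pi v_j$, where $\ell_j=(\log t)/2\pi i$ and $t$ is
a linearizing coordinate at $z_j$. The model at $p_0$ is $N$, attached by
$x=e^{2\pi i\zeta}$.

We look for a holomorphic map $\psi:\widetilde U\to\C^2$ with
$(z,\psi)\circ b_j=g_j(z,\psi)$. We require that $\psi+\ell_j\Pi v_j$ be
holomorphic at $z_j$ and that $\psi-\sigma$ be regular, on the sheets fixed
by $b_j$ and by $b_1b_2$, respectively. Solutions exist locally on $\Pone$.
Near $p_j$ one can take $-\ell_j\Pi v_j$, because
$\ell_j\circ b_j=\ell_j-1/m_j$, and near $p_0$ one can take $\sigma$. The
local solutions form a torsor under $\mathcal V$, so \eqref{eq:V} gives a
global one.

Translation by $\psi$ is an isomorphism $J\to f^{-1}(U)$. In the three local
models it is translation by $\psi+\ell_j\Pi v_j$ or by $\psi-\sigma$. It
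therefore extends to an isomorphism over all of $\Pone$.
\end{proof}

\end{document}
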